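\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unnum}{Theorem}
\newtheorem*{unnumcor}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Counting Topologies of a Given Size on Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the number $T(n,k)$ of topologies on $n$ points with exactly $k$ open sets. We prove that $\log_2 T(n,k)$ is asymptotic to $(\log_2 k)(n-\log_2 k)$ whenever $k$ tends to infinity and $n-\log_2 k$ grows faster than $(\log n)^2/\log\log n$. Corresponding estimates hold for posets with $k$ order ideals and for distributive lattices of given size and length. The error term is explicit and its order is best possible, because beyond this precision $T(n,k)$ is sensitive to the binary digits of $k$.
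\end{abstract}

\maketitle

\section{Introduction}

Let $T(n)$ count the topologies on $n$ labeled points. Kleitman and Rothschild \cite{KR1,KR2} determined the growth of the number of partial orders, and together with work of Ern\'e \cite{erne} their results give $T(n)=2^{n^2/4+O(n)}$. Much less is known about $T(n,k)$, the number of these topologies that have exactly $k$ open sets. Its determination is an old problem (see \cite{RT}, and \cite{AC} for a recent account), and the known formulas lie at the two ends of the range $2\le k\le 2^n$. Bounded values of $k$ were treated by Ern\'e and Stege \cite{ES} and by Benoumhani and Kolli \cite{BK}. Values that are a large fraction of $2^n$ were treated by Stanley \cite{stanley} and Kolli \cite{kolli}.

Between these ends, attention has centered on whether $T(n,k)$ is zero. Ragnarsson and Tenner \cite{RT}, improving a bound of Vollert, proved that it is positive for $2\le k\le 2^{3(n-2)/4}$. On the other hand, Kov\'acs and Nagy \cite{KN} showed that the number of independent sets of an $n$-vertex graph takes only $O(2^nn^{-1/5})$ values. Applied to comparability graphs, this shows that $T(n,k)=0$ for most $k\le 2^n$. Any general estimate must therefore exclude the values of $k$ nearest to $2^n$.

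In this paper we determine the growth of $T(n,k)$ for each individual $k$, up to a bound that falls short of $2^n$ by a quasipolynomial factor. Logarithms are in base $2$ throughout.

\begin{defn}
For $k\ge2$, write $w=\log k$ and $\ell=\lfloor w\rfloor$. Set $\Lambda(x)=(\log x)^2/\log\log x$ for $x\ge16$, and $\Lambda(x)=8$ for $x<16$.
\end{defn}

\begin{defn}
Let $T_0(n,k)$ be the number of $T_0$ topologies on $n$ labeled points with $k$ open sets. Let $D(n,k)$ be the number of their homeomorphism classes.
\end{defn}

By Birkhoff's representation theorem, $D(n,k)$ also counts the distributive lattices with $k$ elements and length $n$. It vanishes for $k\le n$. Our main result is the following.

\begin{unnum}
There is an absolute constant $C$ such that, for $2\le k\le 2^{n-C\Lambda(n)}$,
\begin{equation}\label{eqn:main}
\log T(n,k)=w(n-w)+O\big(n+w\Lambda(w)\big).
\end{equation}
If moreover $k>n$, then the same estimate holds for $\log T_0(n,k)$ and for $\log\big(n!\,D(n,k)\big)$. The implied constants are absolute.
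\end{unnum}

The ratio of the error term to the main term is $O\big(1/w+\Lambda(n)/(n-w)\big)$. Thus one formula covers the sizes that are smaller than $n$, polynomial in $n$, and exponential in $n$.

\begin{unnumcor}
If $k\to\infty$ and $(n-\log k)/\Lambda(n)\to\infty$, then
\[
T(n,k)=k^{(1+o(1))(n-\log k)}.
\]
\end{unnumcor}

The formula has a simple reading. About $\log k$ points are needed to create $k$ open sets, and each further point can be attached in about $k$ ways. The two main difficulties are to show that no other structure does better, and to obtain exactly $k$ open sets without giving up this freedom.

One might hope for a smaller error term in \eqref{eqn:main}. Our second result shows that there is none.

\begin{unnum}
Fix $\alpha\in(1/2,1)$, and let $k$ range over the integers with $\ell=\lfloor\alpha n\rfloor$. For all but a proportion $o(1)$ of these $k$,
\[
\log T(n,k)=w(n-w)-\Theta\left(\frac{n(\log n)^2}{\log\log n}\right),
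\]
while at least one of them satisfies $\log T(n,k)\ge w(n-w)-O(n)$.
\end{unnum}

The paper is arranged as follows. Section~\ref{sec:machinery} translates the problem into the language of posets. In Section~\ref{sec:upper} we prove the upper bound by assigning weights to posets and showing that the total weight is small. In Section~\ref{sec:specified} we construct posets with a specified number of order ideals, almost all of whose elements are minimal. In Section~\ref{sec:lower} these are used to correct the number of ideals of a random layered poset, which gives the lower bound. Section~\ref{sec:error} proves the second theorem, and Section~\ref{sec:comparison} relates the results to other estimates.

\section{Machinery}\label{sec:machinery}

We use the standard dictionary between finite topologies and posets, for which see \cite[Section 2]{RT}. The $T_0$ topologies on a finite set correspond to its partial orders. Open sets correspond to order ideals, which we simply call ideals, and these are in bijection with antichains.

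\begin{defn}
Let $j(P)$ be the number of ideals, or equivalently of antichains, of a poset $P$.
\end{defn}

We have $|P|+1\le j(P)\le 2^{|P|}$, and $j$ is unchanged by reversing the order. An arbitrary topology amounts to a partition of the points together with a $T_0$ topology on the blocks. Hence
\begin{equation}\label{eqn:stirling}
T(n,k)=\sum_{r\le n} S(n,r)\,T_0(r,k),
\end{equation}
where $S(n,r)$ is a Stirling number of the second kind. In particular, $T_0(n,k)$ is at most $T(n,k)$. It is also at most $n!\,D(n,k)$.

The disjoint union $P+Q$ has $j(P)j(Q)$ ideals. The ordinal sum $P\oplus Q$, in which all of $P$ lies below all of $Q$, has $j(P)+j(Q)-1$ ideals. We need a version of the ordinal sum in which the summands overlap.

\begin{defn}
Suppose the posets $Q$ and $R$ intersect in a set $L$ whose elements are maximal in $Q$ and minimal in $R$. Let $Q\oplus_L R$ be their union, with every element of $Q\setminus L$ placed below every element of $R\setminus L$.
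\end{defn}

\begin{lem}\label{lem:glue}
This defines a poset, and $j(Q\oplus_LR)=j(Q)+j(R)-2^{|L|}$.
\end{lem}

\begin{proof}
If $x<y<z$ and these elements do not all lie in $Q$ or all in $R$, then $x\in Q\setminus L$ and $z\in R\setminus L$. So the relation is transitive. Each antichain lies in $Q$ or in $R$, and those lying in both are the subsets of $L$.
\end{proof}

The next lemma is the binary method of \cite[Section 3]{RT}, adapted to give an exact number of elements. We write $\bullet$ for a one-element poset.

\begin{lem}\label{lem:small}
If $N\ge1$ and $N+1\le K\le 2^{N/2}$, then some poset has exactly $N$ elements and $K$ ideals.
\end{lem}

\begin{proof}
If $K\le2N$, take a chain of $N-1$ elements and add a maximal element above exactly the lowest $2N-K$ of them. Otherwise use induction on $N$. For even $K$ take $P+\bullet$, where $|P|=N-1$ and $j(P)=K/2$. For odd $K$ take $(P+\bullet)\oplus\bullet$, where $|P|=N-2$ and $j(P)=(K-1)/2$.
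\end{proof}

\begin{lem}\label{lem:random}
Let $A$ and $B$ be disjoint sets of sizes $a,b\ge1$. Form a poset by including each relation $y<x$, for $y\in B$ and $x\in A$, independently with probability $1/2$.
\begin{itemize}
\item[(a)] If $b\le a$, the expected number of antichains meeting $B$ is $O(2^b+1.6^a)$.
\item[(b)] The expected number of antichains is at most $C_02^{\max(a,b)}$, for an absolute constant $C_0\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
The expectation in (a) is $\sum_{i\ge1}\binom bi(1+2^{-i})^a$. The terms with $i>\log a$ sum to at most $e2^b$, and each other term is at most $a^{\log a}(3/2)^a$. Part (b) follows from (a) by symmetry.
\end{proof}

\section{Upper bounds}\label{sec:upper}

A new maximal element can be added to a poset $Q$ in $j(Q)$ ways. The key point is that only a limited number of these ways increase the number of ideals appreciably. This follows from an inequality valid for all families of sets. We prove it by the tensorization argument familiar from the proof of Bonami's inequality \cite{bonami}.

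\begin{lem}\label{lem:moment}
Let $\mathcal F$ be a family of subsets of an $N$-element set, and let $f(I)$ be the number of its members that contain $I$. For real $\lambda\ge2$ and $\varepsilon=(8/9)^{\lambda-1}$,
\[
\sum_I f(I)^\lambda\le(2e^{\varepsilon})^N\,|\mathcal F|^{\lambda-1}.
\]
\end{lem}

\begin{proof}
Set $\theta=1-1/\lambda$. We first show that for $q\in[0,1]$ and $\eta=1-q$,
\begin{equation}\label{eqn:twopoint}
(q^\theta+\eta^\theta)^\lambda+q^{\lambda-1}\le2e^\varepsilon.
\end{equation}
Put $y=(\lambda-1)\eta$, so that the second term is at most $e^{-y}$. Apply the power mean inequality to a variable taking the values $1/q$ and $1/\eta$ with probabilities $q$ and $\eta$. This bounds the first term by $(\sqrt q+\sqrt\eta)^2=1+2\sqrt{q\eta}\le2$.

If $q\le3/4$, the left side of \eqref{eqn:twopoint} is therefore at most $2+\varepsilon$. If $q>3/4$ and $y\ge4$, it is at most $1+\sqrt3/2+e^{-4}<2$. Finally, let $y<4$. The weighted inequality of arithmetic and geometric means gives
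\[
q^\theta\le1-\theta\eta\qquad\text{and}\qquad\eta^\theta=(9\eta/8)^\theta\varepsilon^{1/\lambda}\le9\theta\eta/8+\varepsilon/\lambda .
\]
So the left side is at most $e^\varepsilon(e^{y/8}+e^{-y})$. The convex function $e^{y/8}+e^{-y}$ is at most $2$ at both $y=0$ and $y=4$, which proves \eqref{eqn:twopoint}.

Now use induction on $N$, the cases $N=0$ and $\mathcal F=\emptyset$ being trivial. Fix a point $x$. Let $\mathcal F_0$ consist of the members avoiding $x$, and let $\mathcal F_1$ consist of the other members with $x$ removed. Let $f_0$ and $f_1$ be the associated functions. If $x\notin I$, then $f(I)=f_0(I)+f_1(I)$ and $f(I\cup\{x\})=f_1(I)$. By Minkowski's inequality and the induction hypothesis,
\[
\sum_If(I)^\lambda\le(2e^\varepsilon)^{N-1}\Big(\big(|\mathcal F_0|^\theta+|\mathcal F_1|^\theta\big)^\lambda+|\mathcal F_1|^{\lambda-1}\Big).
\]
Apply \eqref{eqn:twopoint} with $q=|\mathcal F_1|/|\mathcal F|$.
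\end{proof}

\begin{defn}
For a poset $P$, set $u(P)=\log j(P)$ and $v(P)=|P|-u(P)$, and let $\Delta(P)=u(P)-v(P)$. The \emph{weight} of $P$ is $W(P)=2^{-u(P)v(P)}$.
\end{defn}

A poset with $n$ elements and $k$ ideals thus has weight $k^{-(n-w)}$, and an antichain has weight $1$.

\begin{defn}
For an ideal $I$ of $Q$, let $p(I)$ be the proportion of ideals of $Q$ that contain $I$. Let $Q^I$ be obtained from $Q$ by adding a maximal element whose set of predecessors is $I$.
\end{defn}

Observe that $j(Q^I)=(1+p(I))\,j(Q)$.

\begin{lem}\label{lem:step}
Let $n\ge2$ and $\lambda=1+6\log n$. Let $Q$ be a poset with at most $n$ elements, and write $u$, $v$, $\Delta$ for its parameters. Then, with $I$ ranging over the ideals of $Q$,
\begin{itemize}
\item[(a)] $\sum_Ip(I)^\lambda\le e2^v$;
\item[(b)] $W(Q^I)\le2^{-u}(1+p(I))^\Delta\,W(Q)$ for each $I$;
\item[(c)] $\sum_IW(Q^I)\le n^{12}\,W(Q)$.
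\end{itemize}
\end{lem}

\begin{proof}
Since $(8/9)^6<1/2$, we have $(8/9)^{\lambda-1}\le1/n$. So (a) is Lemma~\ref{lem:moment} for the family of ideals of $Q$.

For (b), put $\delta=\log(1+p(I))\in(0,1]$. Then
\[
u(Q^I)v(Q^I)=(u+\delta)(v+1-\delta)\ge uv+u-\delta\Delta .
\]

For (c), we claim that every $p\in(0,1]$ satisfies
\[
(1+p)^\Delta\le e^\lambda+2^\Delta(2p)^\lambda .
\]
If $p\Delta\le\lambda$, the first term on the right suffices. If $p\Delta>\lambda$, it is enough to check that $((1+p)/2)^\Delta\le(2p)^\lambda$. This is clear for $p\ge1/2$. For $p<1/2$ the left side is at most $(3/4)^{\lambda/p}$, and $(3/4)^{1/p}\le2p$ because $x(3/4)^x\le2$ for all $x>0$. Combining the claim with (a) and (b),
\[
\sum_I\frac{W(Q^I)}{W(Q)}\le e^\lambda+2^{\Delta-u}\,2^\lambda\,e2^v=e^\lambda+e2^\lambda\le n^{12}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:weight}
The total weight of the isomorphism classes of $n$-element posets is at most $n^{12n}$. In particular, $D(n,k)\le n^{12n}k^{n-w}$.
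\end{prop}

\begin{proof}
The case $n=1$ is trivial. Otherwise, build each poset from the empty poset by adding $n$ maximal elements in turn, and apply Lemma~\ref{lem:step}(c) at each step.
\end{proof}

The factor $n^{12n}$ is too large when $k$ is small. To reduce it, we apply the proposition only to the first $2w$ or so elements, and record the others by a monotone sequence. Sequences of this kind were used by Ern\'e, Heitzig and Reinhold \cite{EHR} to encode distributive lattices.

\begin{thm}\label{thm:upper}
For $2\le k\le2^n$, both $T(n,k)$ and $n!\,D(n,k)$ are at most $k^{n-w}\,2^{O(n+w\log w)}$.
\end{thm}

\begin{proof}
Let $s=\lceil2w\rceil$. We claim that for all $r\ge1$,
\begin{equation}\label{eqn:unlabeled}
r!\,D(r,k)\le2^{2r+1}s^{13s}k^{r-w}.
\end{equation}
For $r\le s$ this follows from Proposition~\ref{prop:weight}. Let $r>s$, and assume $k>r$, as otherwise $D(r,k)=0$.

Let $P$ have $r$ elements and $k$ ideals, and choose an ideal $Q$ with $s$ elements. Since $u(Q)v(Q)\le s^2/4$, there are at most $s^{12s}2^{s^2/4}$ isomorphism types for $Q$. For each type, fix a representative and a list of its ideals.

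We enlarge $Q$ to $P$ one element at a time, maintaining a list of the ideals of the current poset. Call a missing element available if all its predecessors are present. Choose an available element $x$ whose set of predecessors occurs earliest in the list, and record that position. Then adjoin $x$, and append the new ideals $I\cup\{x\}$ in the order in which the ideals $I$ occur. If an element becomes available at this step, its set of predecessors is one of the new ideals. Hence the recorded positions form a weakly increasing sequence of $r-s$ integers in $[1,k]$.

This sequence and the type of $Q$ determine $P$ up to isomorphism. There are at most $(2k)^{r-s}/(r-s)!$ such sequences, and $r!/(r-s)!\le s^s2^r$. Therefore
\[
r!\,D(r,k)\le2^{2r}s^{13s}\,2^{s^2/4}k^{r-s}=2^{2r}s^{13s}\,2^{(s/2-w)^2}k^{r-w},
\]
which gives \eqref{eqn:unlabeled}.

Only terms with $r<k$ contribute to \eqref{eqn:stirling}, and for these $S(n,r)\le\binom nrr^{n-r}\le\binom nrk^{n-r}$. Hence $T(n,k)\le2^{3n+1}s^{13s}k^{n-w}$.
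\end{proof}

\section{Specified numbers of order ideals}\label{sec:specified}

The lower bound requires posets with a given number of ideals that consist of one large antichain of minimal elements and very little else. We first prescribe the number of ideals modulo a power of $2$, working from the least significant bit upward.

Two earlier ideas enter. Ragnarsson and Tenner \cite{RT} save elements by treating several bits at once. Kov\'acs and Nagy \cite{KN} prescribe a long interval of bits in the number of independent sets of a graph by varying the edges between a large independent set and a small remainder. (A related construction for Boolean formulas appears in \cite{CGM}.) Here the relations must also be transitive, and all of the bits must be controlled.

\begin{prop}\label{prop:residue}
For every sufficiently large integer $a$ there is an integer $t=O(\Lambda(a))$ with the following property. For each integer $\rho$, some poset $R$ with exactly $a+t$ elements, at least $a$ of them minimal, satisfies $j(R)\equiv\rho\pmod{2^a}$.
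\end{prop}

\begin{proof}
The construction has $q$ stages. Stage $s$ is responsible for the bits in positions $o_s+c$ to $o_{s+1}+c-1$, and it corrects them $h$ at a time.

\smallskip\noindent\emph{Parameters.}
Set
\[
b=\lceil\log a\rceil,\quad r=\lceil b^{1/6}\rceil,\quad h=4r^2,\quad c=bh+2h^2,\quad q=1+\lceil b/\log r\rceil .
\]
For an integer $x\ge0$, define $d_0=0$ and $d_s=c+\lceil xr^{1-s}\rceil$ for $1\le s\le q+1$. Put
\[
o_1=0,\qquad o_{s+1}=o_s+hd_s+2d_{s-1}.
\]
Choose the least $x$ for which $o_{q+1}\ge a$. When $x=0$ we have $o_{q+1}=O(b^{8/3})<a$, so $1\le x\le\lceil a/h\rceil$. Increasing $x$ by one increases $o_{q+1}$ by at most $(h+2)q$. Also $r^{q-1}\ge2^b\ge x$. Consequently
\begin{equation}\label{eqn:params}
a\le o_{q+1}\le a+(h+2)q,\qquad d_q=d_{q+1}=c+1,
\end{equation}
and for $1\le s\le q+1$ we have $c\le d_s\le a/4$ and $d_{s-1}\le rd_s$.

\smallskip\noindent\emph{The poset.}
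The minimal elements of a poset $R_0$ will be the members of disjoint sets $\Omega_1,\ldots,\Omega_{q+1}$ and $\Sigma_1,\ldots,\Sigma_q$, where $|\Omega_s|=hd_s$ and $|\Sigma_s|=2d_s$. Note that
\[
o_s=\sum_{i\le s-1}|\Omega_i|+\sum_{i\le s-2}|\Sigma_i|.
\]
The other elements form sets $G_1,\ldots,G_q$. Each $z\in G_s$ has a positive integer \emph{load} $\mu(z)$, and $\mu(X)$ denotes the total load of a set $X$. With $m_s=d_s+d_{s+1}-2b-2h+1$, the set $G_s$ consists of
\begin{itemize}
\item $h-1$ \emph{light} elements, of loads $1,\ldots,h-1$;
\item $h$ \emph{middle} elements, of loads $h,\ldots,2h-1$;
\item $b$ pairs of \emph{markers}, each marker having load $h$;
\item at most $b$ \emph{heavy} elements, the total loads of whose subsets are precisely the numbers $0,h,2h,\ldots,m_sh$.
\end{itemize}
The last item is possible because $1\le m_s<2^b$: if $2^i\le m_s<2^{i+1}$, use $h$ times the numbers $1,2,\ldots,2^{i-1}$ and $m_s-2^i+1$. The total load of $G_s$ is
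\[
N_s=h(d_s+d_{s+1})=|\Omega_s\cup\Omega_{s+1}|.
\]
For each $s$, partition $\Omega_s\cup\Omega_{s+1}$ so that $\mu(z)$ of its elements are assigned to each $z\in G_s$. Every $\sigma\in\Sigma_s$ carries a subset $M_\sigma\subseteq G_s$, which is initially empty and may be changed later.

The elements below $z\in G_s$ are
\begin{itemize}
\item[(i)] the elements of $\Omega_s\cup\Omega_{s+1}$ assigned to $z$;
\item[(ii)] all of $\Omega_i$ and $G_i$ for $i\ge s+2$, and all of $\Sigma_i$ for $i\ge s-1$, $i\ne s$;
\item[(iii)] those $\sigma\in\Sigma_s$ with $z\notin M_\sigma$.
\end{itemize}
If $i\ge s+2$, everything below an element of $G_i$ is included in (ii). So this is a partial order for any choice of the sets $M_\sigma$.

\smallskip\noindent\emph{The effect of one change.}
Suppose that $\sigma\in\Sigma_s$ has $M_\sigma=\emptyset$. Let $M\subseteq G_s$ contain exactly one marker from each pair, and suppose that no $M_\tau$ contains these same $b$ markers. Put $\kappa=o_s+\mu(G_s\setminus M)$. We claim that replacing $M_\sigma$ by $M$ increases $j(R_0)$ by an amount congruent to
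\begin{equation}\label{eqn:change}
2^\kappa\prod_{z\in M\text{ light}}\big(1+2^{\mu(z)}\big)\pmod{2^{\kappa+h}}.
\end{equation}

The new antichains are those that contain $\sigma$ and meet $M$. The elements of $G_s\setminus M$, and of $G_i$ for $i\le s+1$ and $i\neq s$, lie above $\sigma$. The elements of $G_i$ for $i\ge s+2$ lie below all of $M$. So a new antichain consists of $\sigma$, a nonempty set $X\subseteq M$, and any set of other minimal elements incomparable to all of $X$. By (i)--(iii), the increase is
\[
\sum_{\emptyset\ne X\subseteq M}2^{\,o_s+\mu(G_s\setminus X)+\nu(X)}=2^\kappa\sum_{\emptyset\ne X\subseteq M}2^{\,\mu(M\setminus X)+\nu(X)},
\]
where $\nu(X)$ counts the $\tau\in\Sigma_s\setminus\{\sigma\}$ with $X\subseteq M_\tau$. If $M\setminus X$ contains an element that is not light, the corresponding term is divisible by $2^{\kappa+h}$. Otherwise $X$ contains all the markers of $M$, so $\nu(X)=0$. This proves \eqref{eqn:change}.

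\smallskip\noindent\emph{The available changes.}
Let an integer $\kappa\in[o_s+c,\;o_s+N_s-c]$, an odd integer $\omega$, and one marker from each pair be given. We show that these markers extend to a set $M$ for which \eqref{eqn:change} is $2^\kappa\omega$ modulo $2^{\kappa+h}$.

First choose the light elements of $M$, in order of increasing load, so that the product in \eqref{eqn:change} is congruent to $\omega$ modulo $2^h$. This is possible because multiplying an odd number by $1+2^i$ flips bit $i$ and preserves the lower bits. The markers and light elements outside $M$ now have total load between $bh$ and $bh+h^2/2$. To reach $\mu(G_s\setminus M)=\kappa-o_s$, we must omit a further load that is at least $c-bh-h^2/2\ge h$ and at most $N_s-c-bh<m_sh$. Every such integer is the load of one middle element together with some heavy elements.

\smallskip\noindent\emph{The procedure.}
By Lemma~\ref{lem:small}, there is a poset $H$ with $2c+2$ elements and any given number of ideals in $[2^c,2^{c+1})$. Choose it so that $R=R_0\oplus H$ satisfies $j(R)\equiv\rho\pmod{2^c}$. Changes to $R_0$ alter $j(R)$ and $j(R_0)$ by the same amount.

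For $s=1,\ldots,q$ in turn, suppose that $j(R)\equiv\rho\pmod{2^{o_s+c}}$ and that $M_\sigma=\emptyset$ for all $\sigma\in\Sigma_s$. As long as the congruence fails modulo $2^{o_{s+1}+c}$, write $\rho-j(R)=2^\kappa\omega$ with $\omega$ odd. Then $o_s+c\le\kappa<o_{s+1}+c$, and
\[
o_{s+1}+c\le o_s+N_s-c\quad\text{because}\quad2d_{s-1}+2c\le(2r^2+2)d_{s+1}\le hd_{s+1}.
\]
So, using a new element of $\Sigma_s$ and a new choice of markers, we can make the congruence hold modulo $2^{\kappa+h}$. The number of changes needed in this stage is at most
\[
\big\lceil(hd_s+2d_{s-1})/h\big\rceil\le2d_s=|\Sigma_s|\le2^b.
\]
Thus neither the elements of $\Sigma_s$ nor the choices of markers run out. After stage $q$ we have $j(R)\equiv\rho\pmod{2^a}$.

The size of $R$ does not depend on $\rho$. It has $o_{q+1}+2d_q+hd_{q+1}$ minimal elements, which by \eqref{eqn:params} is at least $a$ and at most $a+O(b^{5/3})$. The number of other elements is $O(qb+c)=O(b^2/\log b)$.
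\end{proof}

\begin{cor}\label{cor:exact}
There is a constant $C_1$ such that the following holds for all sufficiently large $\ell$, with $g=\lceil C_1\Lambda(\ell)\rceil$. For every integer $K\in[2^{\ell-1},2^{\ell+1}]$, there is a poset with $K$ ideals and exactly $\ell+2g$ elements, at least $\ell-g$ of which are minimal.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:residue} with $a=\ell-g$ and $\rho=K$, taking $C_1$ large enough that $t\le g-3$. Let $R$ be the resulting poset, and let $L$ be a set of $a$ minimal elements of $R$. Since $2^a\le j(R)\le2^{\ell-3}$, the integer $y=1+(K-j(R))/2^a$ lies in $[2^{g-2},2^{g+1}]$. Lemma~\ref{lem:small} gives a poset $H$ with $3g-t\ge2g+3$ elements and $y$ ideals. By Lemma~\ref{lem:glue}, the poset $(H+L)\oplus_LR$ has $y2^a+j(R)-2^a=K$ ideals. It has $a+3g=\ell+2g$ elements, and those of $L$ are still minimal.
\end{proof}

\section{Lower bounds}\label{sec:lower}

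We now combine Corollary~\ref{cor:exact} with random layered posets, a standard source of lower bounds in this subject \cite{KR2,PST}. Together with Theorem~\ref{thm:upper} and the inequalities following \eqref{eqn:stirling}, the next result proves the main theorem.

\begin{thm}\label{thm:lower}
There is an absolute constant $C$ such that, for $2\le k\le2^{n-C\Lambda(n)}$,
\[
T(n,k)\ge k^{n-w}\,2^{-O(n+w\Lambda(w))}.
\]
If $k>n$, the same bound holds for $T_0(n,k)$.
\end{thm}

\begin{proof}
By taking $C$ large, we may assume that $n$ is large and that $n>\ell+2g$, with $g$ as in Corollary~\ref{cor:exact}. Put $C_2=16C_0$, where $C_0$ comes from Lemma~\ref{lem:random}.

If $k\le n$, count the topologies whose open sets form a chain. There are
\[
(k-1)!\,S(n,k-1)\ge(k-1)!\,(k-1)^{n-k+1}\ge(k/2e)^n
\]
of them.

If $n<k<2C_2n$, let $N=\lceil2w\rceil$. Lemma~\ref{lem:small} gives a poset with $N$ elements and $k-n+N$ ideals. Its ordinal sum with a chain of $n-N$ elements has $k$ ideals and at most $N!$ automorphisms. Hence $T_0(n,k)\ge n!/N!\ge k^n2^{-O(n)}$.

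Assume from now on that $k\ge2C_2n$, so that $\ell$ is large. Let $b$ be the largest positive integer with $C_2n2^b/b\le k$. Since $k\le2^n$, we have $b\le n$, and therefore
\begin{equation}\label{eqn:b}
b\le w,\qquad b+\log(n/b)\ge w-O(1).
\end{equation}
Let $a=\ell-g$, and write $n-3g=a_1+\cdots+a_m$, where
\[
a_1=a,\qquad a_2=\cdots=a_{m-1}=b,\qquad1\le a_m\le b.
\]
Here $m\ge2$ because $n>\ell+2g$.

Choose an ordered partition of the $n$ points into sets $L_0,L_1,\ldots,L_m$ of sizes $3g,a_1,\ldots,a_m$. Define a poset $Q$ on $L_1\cup\cdots\cup L_m$ as follows. Place all of $L_i$ below all of $L_{i'}$ whenever $i\ge i'+2$. For each $i\ge1$, place each element of $L_{i+1}$ below an arbitrary subset of $L_i$. This gives $2^E$ posets, where $E=\sum_{i<m}a_ia_{i+1}$.

Every antichain of $Q$ lies in two consecutive layers. By Lemma~\ref{lem:random}(b), the average of $j(Q)$ is at most
\[
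C_02^{\max(a,b)}+(m-2)C_02^b\le C_02^a+2C_0(n/b)2^b\le k/4.
\]
So at least half of these posets have $j(Q)\le k/2$. For each of them, the number $K=k-j(Q)+2^a$ lies in $[k/2,k]$. By Corollary~\ref{cor:exact}, there is a poset $R$ on $L_0\cup L_1$ with $j(R)=K$ in which the elements of $L_1$ are minimal. By Lemma~\ref{lem:glue}, the poset $P=Q\oplus_{L_1}R$ has exactly $k$ ideals.

We next bound how often a given $P$ arises. Put $A_i=|L_0|+\cdots+|L_i|$. The number of elements above $x$ is at most $A_0$ if $x\in L_0\cup L_1$, and it lies in $[A_{i-2},A_{i-1}]$ if $x\in L_i$ with $i\ge2$. So $P$ leaves at most three possibilities for the layer of each element. Since $P$ and the partition determine $Q$,
\[
T_0(n,k)\ge\frac{1}{2\cdot3^n}\cdot\frac{n!}{(3g)!\,a_1!\cdots a_m!}\cdot2^E .
\]

If $m=2$, then $n=O(w)$, and
\[
E=(\ell-g)(n-\ell-2g)=w(n-w)-O(gw).
\]
This suffices, because $g=O(\Lambda(w))$.

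If $m\ge3$, then $E=b(n-3g-b)$. Also $(3g)!\,a_1!=2^{O(w\log w)}$ and $a_2!\cdots a_m!\le b^n$. Using \eqref{eqn:b}, we obtain
\begin{align*}
\log T_0(n,k)&\ge n\big(b+\log(n/b)\big)-b^2-3gb-O(n+w\log w)\\
&\ge nw-w^2-O\big(n+w\Lambda(w)\big).\qedhere
\end{align*}
\end{proof}

\section{Size of the error term}\label{sec:error}

The proof of Theorem~\ref{thm:lower} spends about $\Lambda(n)$ points on adjusting the digits of $k$, and each such point loses its freedom of attachment. We show that, for most large $k$, a loss of this order cannot be avoided.

\begin{lem}\label{lem:remove}
A poset $P$ that is not an antichain has a maximal or minimal element $x$ with $j(P)\le\frac32\,j(P\setminus x)$.
\end{lem}

\begin{proof}
Choose $y<z$ with $y$ minimal and $z$ maximal. An antichain contains $y$, contains $z$, or contains neither, and these cases are exclusive. Deleting $y$ or $z$ shows that the third class is at least as large as each of the others. So one of $y$ and $z$ lies in at most a third of the antichains.
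\end{proof}

\begin{thm}\label{thm:sharp}
Fix $\alpha\in(1/2,1)$ and let $\ell=\lfloor\alpha n\rfloor$. As $n\to\infty$, all but $o(2^\ell)$ of the integers $k\in[2^\ell,2^{\ell+1})$ satisfy
\[
\log T(n,k)=w(n-w)-\Theta(n\Lambda(n)),
\]
and at least one satisfies $\log T(n,k)\ge w(n-w)-O(n)$. The implied constants may depend on $\alpha$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:random}(a) with $a=\ell$ and $b=n-\ell$. It shows that at least half of the $2^{\ell(n-\ell)}$ posets considered there have their number of ideals in $[2^\ell,2^{\ell+1})$. The last assertion follows by the pigeonhole principle. In view of Theorem~\ref{thm:lower}, it remains to prove the upper bound for almost all $k$.

Set $\varepsilon=\alpha-1/2$, $d=\sqrt n$ and $t=\lceil10^{-3}\Lambda(n)\rceil$. Consider posets $P$ with $r\le n$ elements and $j(P)\in[2^\ell,2^{\ell+1})$. For each isomorphism class, use Lemma~\ref{lem:remove} to fix a sequence
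\[
P_a\subset P_{a+1}\subset\cdots\subset P_r=P,\qquad|P_i|=i.
\]
Here $P_a$ is an antichain, and each step adds a maximal or minimal element and multiplies $j$ by a factor $1+p_i\le3/2$. Call a step \emph{major} if $p_i\ge2^{-d}$. We show that posets with at least $t$ major steps are few, and that the other posets realize few values of $k$.

\smallskip\noindent\emph{At least $t$ major steps.}
We have $\Delta(P)\ge2\varepsilon n-2$ and
\[
\Delta(P_{i-1})=\Delta(P_i)+1-2\log(1+p_i).
\]
Undoing a step therefore lowers $\Delta$ by less than $1$, and lowers it only if the step is major. So, for large $n$, each of the last $t$ major steps starts from a poset $Q$ with $\Delta(Q)\ge\varepsilon n$.

For such a $Q$, Lemma~\ref{lem:step}(a) shows that at most $e2^{v(Q)+d\lambda}$ ideals have $p(I)\ge2^{-d}$. By Lemma~\ref{lem:step}(b),
\[
\sum_{2^{-d}\le p(I)\le1/2}\frac{W(Q^I)}{W(Q)}\le e2^{d\lambda}(3/4)^{\Delta(Q)}\le2^{-\varepsilon n/3}.
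\]
This bound and Lemma~\ref{lem:step}(c) also hold for the addition of a minimal element, by duality. Now sum over $a$ and $r$, over the positions of the last $t$ major steps, and over whether each new element is maximal or minimal. As antichains have weight $1$, the classes under consideration have total weight at most
\[
n^2\,4^n\,n^{12n}\,2^{-\varepsilon nt/3}.
\]

A class with $k$ ideals has weight at least $k^{-(n-w)}$, and it is the $T_0$ quotient of at most $n^n$ topologies on $n$ points. Since $t/\log n\to\infty$, these classes contribute at most $k^{n-w}2^{-\varepsilon nt/4}$ to $T(n,k)$ for large $n$.

\smallskip\noindent\emph{Fewer than $t$ major steps.}
It suffices to show that only $o(2^\ell)$ integers $k=j(P)$ arise in this case. Let $A=P_a$, so that $a\le\ell$, and let $X$ be the set of elements added at major steps. For $B\subseteq X$, let $\Gamma(B)$ be the set of elements of $A$ comparable to some member of $B$.

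Consider an antichain not contained in $A\cup X$, and suppose its last element outside $A\cup X$ is added at step $i$. The antichain consists of one of the at most $2^{-d}k$ antichains created at that step, together with a subset of $X$. Hence
\begin{equation}\label{eqn:approx}
k=\sum_B2^{a-|\Gamma(B)|}+O\big(n2^{\ell+t-d}\big),
\end{equation}
where $B$ ranges over the antichains in $X$.

Let $J=\lfloor\log n/(36\log t)\rfloor$, and set $\xi_i=n^{1/4}t^{3i}$ for $0\le i\le J$. Then $\xi_J\le n^{1/3}$, and $t/J\le\frac18\log n$ for large $n$. So for some $i\in[1,J]$, at most $\frac18\log n$ elements $x\in X$ satisfy $\xi_{i-1}<|\Gamma(\{x\})|\le\xi_i$. Write $\xi=\xi_i$. Call these elements \emph{medium}, call those with $|\Gamma(\{x\})|\le\xi_{i-1}=\xi/t^3$ \emph{small}, and let $X'$ be the set of small and medium elements. Let $k'$ be the part of the sum in \eqref{eqn:approx} with $B\subseteq X'$. Then
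\[
k=k'+O(2^{\ell+t-\xi}).
\]

After numbering the elements of $X'$, the value of $k'$ is determined by the following data.
\begin{itemize}
\item The order on $X'$ and the set of small elements. There are $2^{O(t^2)}$ possibilities.
\item For each element of $A$ comparable to a small element, the subset of $X'$ comparable to it. There are at most $\xi/t^2$ such elements of $A$, so at most $2^{\xi/t}$ possibilities.
\item For each set of medium elements, the number of remaining elements of $A$ comparable to exactly those members of $X'$. There are at most $(n+1)^{n^{1/8}}$ possibilities.
\end{itemize}
Since $\xi\ge n^{1/4}$, there are $2^{o(\xi)}$ possible values of $k'$. The number of possible values of $k$ is thus at most $\sum_{i=1}^J2^{\ell-\xi_i+o(\xi_i)}=o(2^\ell)$.
\end{proof}

\section{Comparison to other estimates}\label{sec:comparison}

The main term $w(n-w)$ is largest at $w=n/2$, where it equals the Kleitman--Rothschild exponent $n^2/4$. Our proofs do not use their theorem, and Proposition~\ref{prop:weight} reproves the bound $2^{n^2/4+O(n\log n)}$ for the number of posets. Dividing \eqref{eqn:main} by $T(n)$ gives a local large deviation law. For every $k$ in the range of the main theorem, a uniformly random topology on $n$ points has exactly $k$ open sets with probability
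\[
2^{-(\log k-n/2)^2+O(n\Lambda(n))}.
\]

Posets have also been counted with other parameters prescribed. Brightwell and Goodall \cite{BG} treat fixed width, and Pr\"omel, Steger and Taraz \cite{PST} treat the number of comparable pairs. For those parameters there is no difficulty in knowing which values occur, whereas the arithmetic of $k$ is an essential part of the present problem. The positivity contained in Theorem~\ref{thm:lower} extends the interval of obtainable sizes found in \cite{RT}. It also applies to $T_0$ topologies, for which positivity is not monotone in $n$.

Neither part of the error term in \eqref{eqn:main} can be dropped. The second part is needed by Theorem~\ref{thm:sharp}, and the first is needed for instance because $T(n,3)=2^n-2$. We have not determined the constants in Theorem~\ref{thm:sharp}, and its proof uses $\alpha>1/2$. We do not know whether a loss of order $n\Lambda(n)$ also occurs for most $k$ when $0<\alpha\le1/2$.

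\end{document}
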